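\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\hN}{\widehat{N}}
\newcommand{\tT}{\widetilde{\mathcal{T}}}

\title[Presentation by braid and lantern relations]{A presentation for the mapping class group of a non-orientable surface by braid and lantern relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We present the mapping class group of a compact non-orientable surface of genus at least four on Dehn twists and Y-homeomorphisms with three families of relations: a twist along the boundary of a disk or a M\"obius band is trivial, generators which meet at most once satisfy the braid relations, and the lantern relations hold. No chain relation is needed, and none of the three families can be omitted. We also treat the lower genera, and we determine the non-orientable surfaces whose twist subgroup has the presentation of Gervais and Luo. This answers a question of Kobayashi.
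\end{abstract}

\maketitle

\section{Introduction}

For a compact connected surface $S$, let $\M(S)$ be its \emph{mapping class group}, formed from the diffeomorphisms which fix $\partial S$ pointwise and which preserve the orientation if $S$ is orientable. In the orientable case, Gervais~\cite{Gervais} and Luo~\cite{Luo} presented $\M(S)$ on the set of all Dehn twists (see Theorem~\ref{GL}). Their relations are of finitely many topological types. In particular, the braid relation $t_at_bt_a^{-1}=t_{t_a(b)}$ is required only when $a$ and $b$ are disjoint or meet once. These two cases are called $T_0$ and $T_1$.

Write $N_{g,n}$ for the connected sum of $g\geq1$ projective planes with $n\geq0$ open disks removed. Starting from the finite presentations of Paris-Szepietowski~\cite{PS} and Stukow~\cite{Stukow3}, Omori~\cite{Omori} presented $\M(N_{g,n})$ for $n\leq1$ on Dehn twists and crosscap pushing maps. Kobayashi-Omori extended this to all $n$ in~\cite{KO1}, and in~\cite{KO2} they presented the \emph{twist subgroup} $\T(N_{g,n})$, which is generated by the Dehn twists (see Theorem~\ref{KO}). Kobayashi~\cite{Kobayashi} then simplified the presentation for $\M(N_{g,n})$. All of these infinite presentations contain the 2-chain relations, together with braid relations for curves with arbitrarily many intersections. Kobayashi~\cite[Appendix~A]{Kobayashi} asked whether the braid relations among Dehn twists can be reduced to $T_0$ and $T_1$.

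In this paper we present $\M(N_{g,n})$, for every $g\geq1$ and $n\geq0$, with no braid relations other than $T_0$ and $T_1$ and with no chain relations (Theorem~\ref{main}). For $g\geq4$ the result is obtained from \cite[Theorem~1.2]{Kobayashi} purely by deleting relations, and none of the remaining families can be deleted (Theorem~\ref{sharp}). For the twist subgroup we show that $T_0$ and $T_1$ suffice unless $g=2$ and $n\geq2$, and that they do not suffice in these cases (Theorem~\ref{twist}).

Our proofs start from the theorem of Kobayashi-Omori on the twist subgroup. We recover all the braid relations from generating sets whose members intersect very little. We then identify the 2-chain relator with a generator of $\pi_1(SL_{g-1}(\R))$, and show that the relations involving Y-homeomorphisms kill this generator.

\section{Preliminaries}

\subsection{Dehn twists and known presentations}\label{sec-twists}

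Put $N=N_{g,n}$, $\M=\M(N)$ and $\T=\T(N)$, and let $\hN$ be the closed surface obtained by capping $N$ with disks. Curves are simple and closed, and their intersections are transverse. Boundary components are also called \emph{holes}, and the twists along them \emph{boundary twists}.

A two-sided curve $c$ is given together with an orientation of its annular neighborhood, and $t_c$ is the right-handed Dehn twist. Curves on an oriented subsurface inherit its orientation. In a presentation, $t_c$ is a symbol depending on the isotopy class of these data, and \emph{reversing the orientation is always understood to invert the symbol}. We use the following relations.
\begin{itemize}
\item \emph{Relation} (0): $t_c=1$ if $c$ bounds a disk or a M\"obius band.
\item The \emph{braid relation} $t_at_bt_a^{-1}=t_{t_a(b)}$. It is called $T_m$ if $|a\cap b|=m$.
\item The \emph{2-chain relation} $(t_at_b)^6=t_d$, where $|a\cap b|=1$ and $d$ bounds an oriented regular neighborhood of $a\cup b$.
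\item The \emph{lantern relation} $t_{c_1}t_{c_2}t_{c_3}=t_{d_1}t_{d_2}t_{d_3}t_{d_4}$ on an oriented four-holed sphere with boundary $d_1,\dots,d_4$. The usual interior curves $c_1,c_2,c_3$ meet pairwise twice and divide the $d_i$ into pairs in the three possible ways.
\end{itemize}
The classes of the seven curves of a lantern relation add up to zero in $H_1(\hN;\Z_2)$.

\begin{thm}[\cite{Gervais}, \cite{Luo}]\label{GL}
For a compact connected oriented surface $\Sigma$, the group $\M(\Sigma)$ is presented on all Dehn twists by Relation~{\rm(0)}, the braid relations $T_0$ and $T_1$, the 2-chain relations and the lantern relations.
\end{thm}

\begin{thm}[{\cite[Theorem~1.1]{KO2}}]\label{KO}
For $g\geq1$ and $n\geq0$, the group $\T(N_{g,n})$ is presented on all Dehn twists by Relation~{\rm(0)}, all the braid relations, the 2-chain relations and the lantern relations.
\end{thm}

Our statements about orbits of curves and arcs follow from the classification of surfaces, applied to their complements. A non-separating two-sided curve $c$ is \emph{generic} if $N-c$ is non-orientable, and \emph{characteristic} otherwise. It is characteristic exactly when intersection with $c$ modulo $2$ equals $w_1(N)$. Generic curves exist for $g\geq3$ and form one $\M$-orbit. Characteristic curves exist for even $g$. For such a curve, $N-c$ induces an orientation of $\partial N$ up to overall reversal. We call this the \emph{type} of $c$; it determines the $\M$-orbit. If $c$, $c'$ and a hole bound a pair of pants, we say that $c'$ is obtained from $c$ by \emph{crossing} the hole. This changes the type by reversing the orientation of that hole, so every type can be reached by crossing holes.

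We also use the Birman exact sequence in the following form (see \cite{Korkmaz} and \cite[Section~2.1]{KO2}). Let $S$ be obtained from $S'$ by removing an open disk centered at $p$. Then $\M(S)\to\M(S')$ is onto. Its kernel, modulo the new boundary twist, is the image under point pushing of the group $\pi_1^+(S',p)$ of orientation preserving loops. The push along a two-sided simple loop is $t_ct_{c'}^{-1}$, where the \emph{adjacent curves} $c$ and $c'$ bound an annular neighborhood of the loop.

\subsection{Y-homeomorphisms}\label{sec-Y}

Let $\mu$ be a one-sided curve and $\alpha$ a directed two-sided curve with $|\mu\cap\alpha|=1$. Collapsing a M\"obius band around $\mu$ to a point turns $\alpha$ into a one-sided loop $\overline\alpha$. The \emph{Y-homeomorphism} $Y_{\mu,\alpha}$ pushes the M\"obius band along this loop. It is supported in a regular neighborhood of $\mu\cup\alpha$, preserves $\alpha$ with its direction, exchanges the sides of $\alpha$, and reverses $\mu$. In a presentation, $Y_{\mu,\alpha}$ is a symbol depending on the isotopy class of the pair, with $\mu$ undirected, and \emph{it is always understood that} $Y_{\mu,\alpha^{-1}}=Y_{\mu,\alpha}^{-1}$.

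If $\delta$ bounds a regular neighborhood of $\mu\cup\alpha$, then
\begin{equation}\label{square}
Y_{\mu,\alpha}^2=t_\delta .
\end{equation}
Suppose that $\alpha$ and $\alpha'$ are disjoint directed two-sided curves, possibly parallel, each meeting $\mu$ once. Then $\overline\alpha$ and $\overline{\alpha'}$ cross at the base point only, and their product is represented by a two-sided simple loop. If $\delta_1,\delta_2$ are its adjacent curves, then
\begin{equation}\label{product}
Y_{\mu,\alpha}Y_{\mu,\alpha'}=t_{\delta_1}t_{\delta_2}^{-1}.
\end{equation}
In both formulas the directions of the twists are those given by the push; see \cite[Section~2.2]{Omori}.

For $g\geq2$ the index of $\T$ in $\M$ is two (\cite{Lickorish2}, \cite{Stukow1}). Put $V=H_1(\hN;\R)\cong\R^{g-1}$. A twist $t_c$ acts on $V$ as $1+\nu_c$, where $\nu_c(x)=(c\cdot x)[c]$ and the intersection number is taken in the oriented neighborhood of $c$. The map $Y_{\mu,\alpha}$ acts as the reflection which negates $[\mu]$ and fixes the hyperplane $\alpha\cdot x=0$. Hence it lies outside $\T$. Every non-separating two-sided curve is preserved by some Y-homeomorphism, so its $\T$-orbit equals its $\M$-orbit.

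The group $\M$ acts on the symbols by $f_*t_c=t_{f(c)}$ and $f_*Y_{\mu,\alpha}=Y_{f(\mu),f(\alpha)}$. Every symbol $x$ satisfies $x_*x=x$. We call $c$ the \emph{core} of $t_c$, and $\mu\cup\alpha$ the core of $Y_{\mu,\alpha}$. For any two symbols we have the \emph{braid relation} $xx'x^{-1}=x_*x'$. It is called $T_m$ if at least one of $x,x'$ is a Dehn twist and the cores meet in $m$ points, none of which is a double point of a core.

\subsection{Generating sets}\label{sec-gen}

Finite generating sets for $\M$ are well known (see \cite{Korkmaz}, \cite{Stukow2}). We need control of the intersections, so we derive the versions to be used.

Let $P\subset\RP$ be a finite set with no three points collinear, and let $S_P$ be the complement of small open disks around its points. A line through two points of $P$ is divided by them into two \emph{segments}. For a segment $s$, let $c_s\subset S_P$ be the boundary of a thin strictly convex neighborhood of $s$ containing the two disks at its ends. Every line meets $c_s$ at most twice.

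\begin{lem}\label{gen1}
The boundary twists and the twists $t_{c_s}$ generate $\M(S_P)$.
\end{lem}

\begin{proof}
The group is trivial for $|P|\leq1$ by \cite{Epstein}. We add the points one at a time. Lift the new point $p$ to $S^2$ and join it by shortest geodesics to all the lifts of the earlier points. These arcs meet only at their initial point. Hence the loops which follow one of them, encircle its end and return generate $\pi_1^+(S_{P-\{p\}},p)$. The adjacent curves of such a loop are a curve $c_s$ and a hole, so the Birman exact sequence completes the induction.
\end{proof}

For a model of $N_{2,n}$, take $P=\{p_0,\dots,p_n\}$ and identify antipodal points of the boundary circle around $p_0$. This circle becomes a one-sided curve $\mu$. Each line $\ell$ through $p_0$ which misses the holes becomes a two-sided curve meeting $\mu$ once, and distinct such lines become disjoint. We reserve the letter $\ell$ for these curves.

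\begin{lem}\label{gen2}
The boundary twists, the $t_{c_s}$ and the $t_\ell$ generate $\T(N_{2,n})$. If $\kappa$ is a non-separating arc with both ends on the same hole, the model can be chosen so that the curve of each of these twists meets $\kappa$ at most twice.
\end{lem}

\begin{proof}
For $n=0$ see \cite[Lemma~5]{Lickorish1}. For $n\geq1$, let $N'$ be obtained by capping the hole at $p_n$. In the orientation cover of $N'$, the preimage of $\mu$ is a non-separating circle, and the line $p_0p_n$ lifts to a loop crossing it once. So $\pi_1^+(N',p_n)$ is generated by this line and by orientation preserving loops in $N'-\mu$. The push along the line has the form $t_\ell t_{\ell'}^{-1}$, and the other pushes are covered by Lemma~\ref{gen1}. The first claim follows by induction.

Up to diffeomorphisms, which need not fix the boundary, there are two arcs $\kappa$. They are given by the line $p_0p_1$ and by a general line through $p_1$. Both have the stated property.
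\end{proof}

Now let $g\geq3$. The surface $N_{g,1}$ is a regular neighborhood of the standard chain $\mu_1,\alpha_1,\dots,\alpha_{g-1}$. Here $\mu_1$ is one-sided, the $\alpha_i$ are two-sided, consecutive curves meet once, and the others are disjoint. For $g\geq4$ the standard curve $\beta$ is a boundary component of a regular neighborhood of $\alpha_1\cup\alpha_2\cup\alpha_3$. It meets $\mu_1$ once, meets $\alpha_4$ once if $g\geq5$, and misses the other curves. It is characteristic if $g=4$, and it is to be ignored if $g=3$. Put $y=Y_{\mu_1,\alpha_1}$. From the known finite presentations (see \cite[Section~2.3]{Omori}) we need only the generators and the following consequence of Relation~(B6).

\begin{thm}[\cite{BC}, \cite{Stukow3}]\label{St}
For $g\geq3$ and $n\leq1$, the group $\M$ is generated by $y$, the $t_{\alpha_i}$ and $t_\beta$. For $g\geq4$, the element $yt_\beta y^{-1}$ is a word in $t_{\alpha_1}$, $t_{\alpha_2}$, $t_{\alpha_3}$, $t_\beta$, $yt_{\alpha_2}y^{-1}$ and $y^{-1}t_{\alpha_2}y$.
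\end{thm}

The curve $\beta$ runs along only one side of $\alpha_1$. On the other side, choose an arc $\tau$ from $\alpha_1$ to $\partial N_{g,1}$ missing the other curves. For $n\geq2$, take close parallel copies $\alpha_1=\alpha_{1,1},\alpha_{1,2},\dots,\alpha_{1,n}$ which meet $\tau$ in this order. We obtain $N_{g,n}$ by making a hole on $\tau$ between each two consecutive copies.

\begin{lem}\label{gen3}
For $g\geq3$ and $n\geq0$, the group $\M$ is generated by $y$, the $t_{\alpha_i}$, the $t_{\alpha_{1,j}}$, $t_\beta$ and the boundary twists. The cores of any two of these generators can be made to meet at most once.
\end{lem}

\begin{proof}
The second claim holds by construction. Let $H$ be generated by the listed elements other than the twist along the original boundary $\partial N_{g,1}$. We show $H=\M$ by induction on $n$, starting from Theorem~\ref{St}.

Let $n\geq2$. Cutting along the part of $\tau$ beyond the last hole gives a copy $N'$ of $N_{g,n-1}$ with its system of curves, so $H$ contains the image of $\M(N')$. By the Birman exact sequence it remains to show that $H$ contains the pushes of the last hole. These are indexed by $\pi_1^+(N',*)$ with $*\in\partial N'$. The loops whose pushes lie in $H$ form an $\M(N')$-invariant subgroup $\Pi$. It contains the generic simple loop with adjacent curves $\alpha_{1,n-1}$ and $\alpha_{1,n}$, and hence it contains all generic simple loops.

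Take standard free generators $x_1,\dots,x_g,z_1,\dots,z_{n-2}$ of $\pi_1(N',*)$, where the $x_i$ are one-sided and $x_1^2\cdots x_g^2z_1\cdots z_{n-2}$ is the boundary loop. The loops $x_1x_i$ $(i\geq2)$, $x_1x_2x_3^2$ and $x_1x_2z_j$ are simple and generic. Thus $\Pi$ contains $x_1x_i$, $x_3^2$ and $z_j$. By invariance it contains the square of every one-sided simple loop with non-orientable complement, in particular $x_i^2$ and $(x_1z_j)^2$. So it contains all the Schreier generators
\[
x_1^2,\quad x_1x_i,\quad x_ix_1^{-1}=x_i^2(x_1x_i)^{-1},\quad z_j,\quad x_1z_jx_1^{-1}=(x_1z_j)^2z_j^{-1}x_1^{-2}
\]
of $\pi_1^+(N',*)$.
\end{proof}

\section{Presentations for $\M(N_{g,n})$ and $\T(N_{g,n})$}

We can now state the results.

\begin{thm}\label{main}
For $g\geq1$ and $n\geq0$, the group $\M(N_{g,n})$ is presented as follows.

Generators: all Dehn twists $t_c$, and all Y-homeomorphisms $Y_{\mu,\alpha}$, where $\alpha$ is required to be generic if $g\geq3$.

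Relations:
\begin{enumerate}
\item[(0)] $t_c=1$ if $c$ bounds a disk or a M\"obius band,
\item[(I)] the braid relations $T_0$ and $T_1$,
\item[(II)] the lantern relations,
\item[(III)] only if $g=3$, the relations \eqref{square},
\item[(IV)] only if $g=2$, the relations \eqref{product}.
\end{enumerate}
\end{thm}

\begin{thm}\label{twist}
Let $g\geq1$ and $n\geq0$. Relation~{\rm(0)}, the braid relations $T_0$ and $T_1$, the 2-chain relations and the lantern relations present $\T(N_{g,n})$ on the set of all Dehn twists if and only if $g\neq2$ or $n\leq1$. In the remaining cases a presentation is obtained by adding the braid relations $T_2$.
\end{thm}

\begin{thm}\label{sharp}
If $g\geq4$, none of the families {\rm(0)}, {\rm(I)}, {\rm(II)} can be omitted from Theorem~\ref{main}. The family {\rm(III)} cannot be omitted if $g=3$, and {\rm(IV)} cannot be omitted if $g=2$ and $n\geq1$.
\end{thm}

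Let $G$ be the group presented in Theorem~\ref{main}. Let $\Gamma(N)$ and $\Gamma^+(N)$ be the groups presented in Theorem~\ref{twist} without and with $T_2$, respectively. An embedding of surfaces induces homomorphisms of the groups $\Gamma$ and $\Gamma^+$.

\begin{rem}\label{ori}
By Theorem~\ref{GL}, every relation among Dehn twists in the mapping class group of a connected orientable subsurface of $N$ holds in $\Gamma(N)$.
\end{rem}

\subsection{Coherent sets}

Let $A$ be one of $G$, $\Gamma(N)$ and $\Gamma^+(N)$. The action of $\M$ on the symbols preserves the relations. So $\M$ acts on $A$, and the natural homomorphism $\varphi:A\to\M$ is equivariant. For $x\in A$ put $x_*=\varphi(x)_*$. We write $x\sim x'$ if
\[
xx'x^{-1}=x_*x'\quad\text{and}\quad x'xx'^{-1}=x'_*x .
\]
A subset of $A$ is \emph{coherent} if $x\sim x'$ for all $x,x'$ in it, equal or not. Each generating symbol satisfies $x\sim x$. The next lemma is a form of a standard observation on Peiffer relations (see \cite{BH}).

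\begin{lem}\label{coh}
The subgroup $H$ generated by a coherent set $X$ is coherent and is invariant under $\varphi(H)$.
\end{lem}

\begin{proof}
For $x\in X$, conjugation by $x$ and $x_*$ are automorphisms of $A$ which agree on $X$, and hence on $H$. In particular $x_*H=H$. Therefore conjugation and $h\mapsto h_*$ define two homomorphisms $H\to\operatorname{Aut}(H)$. They agree on $X$, so they are equal.
\end{proof}

\begin{lem}\label{orbits}
Let $g\geq3$, and let $H\subset A$ be a $\T$-invariant subgroup containing the boundary twists, $t_{\alpha_1}$ and, if $g=4$, $t_\beta$. Then $H$ contains every $t_c$.
\end{lem}

\begin{proof}
We use only Relation~(0) and lantern relations. By invariance, $H$ contains the twists along generic curves.

Let $c$ be characteristic. A non-separating curve of $N-c$ meets some two-sided curve once, so it is generic in $N$. If $g\geq6$, then $N-c$ has genus at least two. Hence $c$ is a boundary curve of a lantern whose other six curves are non-separating in $N-c$, and $t_c\in H$. If $g=4$, suppose that $t_c\in H$ and that $c'$ is obtained from $c$ by crossing a hole. Since $N-c$ has genus one, on the other side of $c'$ there is a pair of pants bounded by $c'$ and two non-separating curves of $N-c$. The lantern relation on the union of the two pairs of pants involves $c$, $c'$, the hole and four generic curves. Thus $t_{c'}\in H$. Starting from $\beta$ we reach all types, and invariance gives all characteristic curves.

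Let $c$ separate $N$ into $B_1$ and $B_2$. As $g\geq3$, we may assume that $B_1$ contains a non-separating two-sided curve. Then it contains a pair of pants bounded by $c$ and two non-separating curves. Attach to it a pair of pants in $B_2$ bounded by $c,d_1,d_2$. The other two interior curves of the resulting lantern are non-separating, because their classes in $H_1(\hN;\Z_2)$ have a non-zero component on the side of $B_1$. So $t_c\in H$ provided that $t_{d_1},t_{d_2}\in H$. If $B_2$ contains a non-separating two-sided curve, we choose $d_1,d_2$ non-separating. Otherwise $B_2$ is a disk with holes and at most one crosscap, say $k$ in total, and we use induction on $k$. If $k\leq1$, then $t_c$ is trivial or a boundary twist. If $k\geq2$, we choose $d_1$ and $d_2$ to surround fewer than $k$ each.
\end{proof}

\subsection{The braid relations $T_2$}\label{sec-T2}

Let $a,b$ be two-sided curves meeting in two points, and let $F$ be a regular neighborhood of $a\cup b$. If $F$ is orientable, then $t_a\sim t_b$ in $\Gamma(N)$ by Remark~\ref{ori}.

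Suppose that $F$ is non-orientable. Then the orientations of the neighborhoods of $a$ and $b$ agree at exactly one of the two points. So the two intersection signs are equal in one neighborhood and opposite in the other. After interchanging the names if necessary, $b$ crosses $a$ twice in the same direction, while $a$ crosses $b$ in opposite directions. We then call $(a,b)$ a \emph{twisted pair}.

In a twisted pair, $b$ cuts $F$ into $F_1$ and $F_2$. Each $F_i$ is a collar of $b$ with a twisted band along the arc $a\cap F_i$. Thus $F_i\cong N_{1,2}$, with boundary $b\cup d_i$, and $d_i$ runs along both arcs of $b-a$ and both sides of $a\cap F_i$. Choose a M\"obius band $M_i\subset F_i$ which $a$ crosses in one arc. Its complement $P_i$ in $F_i$ is a pair of pants, which $a$ meets in two parallel arcs from $b$ to $\partial M_i$. Note that $a$ is non-separating and that $b$ is not characteristic. The class $w\in H^1(N;\Z_2)$ defined by
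\[
w(x)=w_1(x)+a\cdot x
\]
vanishes on $F$, as one checks on $a$, $b$ and the core of $M_1$.

\begin{lem}\label{T2}
If $g\geq3$, then $\Gamma(N)=\Gamma^+(N)$.
\end{lem}

\begin{proof}
We must show $t_a\sim t_b$ in $\Gamma(N)$ for each twisted pair. By Remark~\ref{ori} and Lemma~\ref{coh}, it suffices to write one of the two twists as a word in twists along curves of a connected orientable subsurface, each of which is related by $\sim$ to the other one of $t_a,t_b$. Let $R$ be the closure of $N-F$.

\textbf{Case (1): $a$ is generic.} Then $w\neq0$. Given an arc in $R$ with ends on $d_1\cup d_2$, extend it through $F-(a\cup b)$ to an arc $\rho$ ending on the two different components of $b-a$. Besides $b$, the graph $b\cup\rho$ contains two curves $c_1,c_2$, and each of them meets $a$ once. If $w(c_1)=1$, both are two-sided, and a regular neighborhood of $b\cup\rho$ is orientable.

Suppose that $R$ is orientable. Then $w$ vanishes on $F$ and on $R$. Since $w\neq0$, the surface $R$ is connected and $w$ is intersection with $d_1$. Any arc from $d_1$ to $d_2$ gives $w(c_1)=1$. The neighborhood of $b\cup\rho$ is then a one-holed torus, whose mapping class group is generated by $t_{c_1}$ and $t_{c_2}$. So $t_b$ is a word in these twists, and $t_{c_i}\sim t_a$ by $T_1$.

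Suppose that $R$ has a non-orientable component, say one containing $d_1$. Take an arc with both ends on $d_1$. By leading it through a crosscap if necessary, we arrange $w(c_1)=1$. Then $b,c_1,c_2$ bound a pair of pants on the side of $F_1$. Its union with $P_2$ is a four-holed sphere with boundary $c_1,c_2,d_2,\partial M_2$. The curve $a$ meets this sphere in two arcs, which join $\partial M_2$ to $c_1$ and to $c_2$. Let $e_i$ be the curve surrounding $\partial M_2$, $c_i$ and the arc between them. It meets $a$ once. The lantern relation writes $t_b$ in terms of the twists along $e_1$, $e_2$ and the four boundary curves. All of these curves meet $a$ at most once.

\textbf{Case (2): $a$ is characteristic and $b$ is non-separating.} Now $R$ is connected. For each side of $a$, choose an arc which leaves $a\cap F_1$ on that side, returns to $a\cap F_2$ on the same side, and otherwise misses $a\cup b$. The two arcs can be chosen disjoint, because an arc from $d_1$ to $d_2$ does not separate $R$. Since $N-a$ is orientable, a regular neighborhood $L$ of $a$ and these arcs is a four-holed sphere. The curve $b$ meets $L$ in two arcs crossing $a$, and their four ends lie on the four different boundary curves of $L$.

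Direct $b$. Then $a$ separates the initial points of the two arcs from their terminal points. Take a lantern relation on $L$ with interior curves $a,e_1,e_2$, where $e_1$ separates one arc from the other and so misses $b$. The curve $e_2$ meets each arc once. It has the initial point of one arc and the terminal point of the other on the same side, so $b$ crosses it in opposite directions. Hence either $b\cup e_2$ has an orientable neighborhood, or $(b,e_2)$ is a twisted pair. As $b$ is generic, Remark~\ref{ori} or Case~(1) gives $t_b\sim t_{e_2}$. The curve $e_1$ and the boundary curves of $L$ meet $b$ at most once, so the lantern relation is the required expression for $t_a$.

\textbf{Case (3): $a$ is characteristic and $b$ is separating.} Then $R$ has two orientable components. Since $g\geq3$, one of them has positive genus, say the component $R_1$ containing $d_1$. Put $\Sigma=R_1\cup P_1$, and cap $\partial M_1$ by a disk centered at $p$. The two arcs of $a\cap\Sigma$ run on either side of an arc from $p$ to $b$. The fundamental group of the capped surface is generated by non-separating simple loops which meet this arc only at $p$. One adjacent curve of such a loop misses $a$, and the other meets $a$ twice.

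Since $t_bt_{d_1}^{-1}$ is a push of $p$, the twist $t_b\in\M(\Sigma)$ is a word in $t_{d_1}$, $t_{\partial M_1}=1$ and twists $t_e$, where $e$ is non-separating and $|a\cap e|\in\{0,2\}$. If $a$ and $e$ form a twisted pair, the characteristic curve $a$ is its first member, and Case~(2) applies. So $t_e\sim t_a$ in all cases.
\end{proof}

\subsection{Proof of Theorem~\ref{twist}}

By Theorem~\ref{KO}, the group $\Gamma(N)$ or $\Gamma^+(N)$ is isomorphic to $\T$ as soon as it is coherent. In each genus we give a coherent set of twists whose images generate $\T$. By Lemma~\ref{coh} it generates a coherent $\T$-invariant subgroup $H$, and we then show that $H$ contains all twists.

\textbf{Genus one.} We work in $\Gamma(S_P)$ with the generators of Lemma~\ref{gen1}. Boundary twists are related to all twists by $T_0$. Segments $s,s'$ on different lines have at most one common point. So $c_s$ and $c_{s'}$ are disjoint or lie in a planar subsurface, and $t_{c_s}\sim t_{c_{s'}}$.

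Let $s,s'$ be the two segments of one line. A neighborhood of that line in $S_P$ is a copy of $N_{1,3}$, so it is enough to prove $t_{c_s}\sim t_{c_{s'}}$ when $|P|=3$. Then $s'$ is a side of a triangle whose other sides $s_1,s_2$ end at the third point. A neighborhood of the triangle is a four-holed sphere whose outer boundary bounds a M\"obius band. By the lantern relation and (0), $t_{c_{s'}}$ is a word in $t_{c_{s_1}}$, $t_{c_{s_2}}$ and boundary twists. These form a coherent set together with $t_{c_s}$, so Lemma~\ref{coh} gives the claim.

Every two-sided curve bounds a disk in $\RP$. By Remark~\ref{ori}, its twist is a word in twists along curves surrounding one or two holes. The curves surrounding two given holes form two orbits under $\M=\T$, according to the relative orientation which they induce on these holes. The two segments between the holes represent both orbits. Hence $H=\Gamma(N)$.

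\textbf{Genus two.} We work in $\Gamma^+(N)$ with the generators of Lemma~\ref{gen2}. They are coherent by the genus one case and by $T_0$, $T_1$, $T_2$. If $n\leq1$, every $c_s$ bounds a M\"obius band, so $T_2$ is not needed and we work in $\Gamma(N)$ instead.

By the genus one case, $H$ contains all twists along curves missing $\mu$. A separating curve misses some one-sided curve. The one-sided curves form one $\M$-orbit, and so one $\T$-orbit, because $Y_{\mu,\ell}$ preserves $\mu$. Thus $H$ contains all separating twists.

Take lines $\ell_0,\dots,\ell_n$ in cyclic order such that $\ell_i$ is obtained from $\ell_{i-1}$ by crossing one hole. Between $\ell_{i-1}$ and $\ell_{i+1}$ lies a four-holed sphere. It carries a lantern relation whose interior curves are $\ell_i$, a separating curve, and a curve $c$ obtained from $\ell_{i-1}$ by crossing the other hole first. Hence $t_c\in H$. Replacing $\ell_i$ by $c$ gives a sequence of curves of the same kind with two holes interchanged. By repeating this we realize every order of the holes, and therefore every type. So $H$ contains all twists.

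\textbf{Genus at least three.} By Lemma~\ref{T2} we may work in $\Gamma^+(N)$. Let $K$ be a thin neighborhood of the union of $\mu_1$ and the holed annulus containing $\alpha_1$ and its copies $\alpha_{1,j}$. It is non-orientable of genus two and supports $y$. Let $H_K$ be the image of $\Gamma^+(K)\cong\T(K)$, which is coherent, and put
\[
\mathcal C=\{\alpha_2,\dots,\alpha_{g-1},\beta,y(\alpha_2)\}.
\]
By Lemma~\ref{gen3}, $\T$ is generated by $y^2$, the twists listed there and their conjugates by $y$. By Theorem~\ref{St} the conjugate of $t_\beta$ is not needed. So the image of $H_K\cup\{t_c\mid c\in\mathcal C\}$ generates $\T$.

The curve $y(\alpha_2)$ is the band sum of $\alpha_2$ with the boundary of a M\"obius band around $\mu_1$, along a subarc of $\alpha_1$. It meets $\beta$ twice and $\alpha_3$ once, and can be made disjoint from the other members of $\mathcal C$. Thus any two members of $\mathcal C$ meet at most twice. Each $c\in\mathcal C$ misses $K$ or meets it in one non-separating arc. By Lemma~\ref{gen2}, $H_K$ is generated by twists along curves meeting $c$ at most twice, so $H_K\cup\{t_c\}$ is coherent by Lemma~\ref{coh}. Our set is therefore coherent, and Lemma~\ref{orbits} gives $H=\Gamma^+(N)$.

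\textbf{Failure for $g=2$ and $n\geq2$.} Fix two holes. Call a curve \emph{special} if it separates $N$ into two non-orientable pieces and separates these two holes. Define a map to $\langle u,v\mid u^2=v^2=1\rangle$ by sending $t_c$ to $u$ if $c$ is non-separating, to $v$ if $c$ is special, and to $1$ otherwise.

This map respects (0). There are no relations $T_1$ and no 2-chain relations, since all non-separating two-sided curves are characteristic. For the same reason such a curve meets every special curve, so $T_0$ is respected. Now consider a lantern. If it contains a non-separating curve, then some boundary curve is non-separating, and so none of the seven curves is special. The number of non-separating ones is even, since they have the same non-zero class in $H_1(\hN;\Z_2)$. If all seven curves separate, they correspond to the non-zero elements of the group $\Z_2^3$ of bipartitions of the four complementary components. If one of them is special, then two of these components are non-orientable, and the special curves are the solutions of two affine equations on $\Z_2^3$. Their number is even. So the lantern relation is respected.

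We obtain a homomorphism on $\Gamma(N)$. For $a$ non-separating and $b$ special, it sends $t_at_bt_a^{-1}$ to $uvu$ and $t_{t_a(b)}$ to $v$. Hence $\Gamma(N)\to\T$ is not injective. \qed

\subsection{Elimination of the 2-chain relations}\label{sec-chain}

Let $g\geq3$. Let $\tT$ be presented on all Dehn twists by Relation~(0), all the braid relations and the lantern relations. As before, $\M$ acts on $\tT$, and $\tT$ is coherent. For orientable surfaces, central extensions of this kind were studied by Gervais~\cite{Gervais}.

Let $\widetilde{SL}(V)$ be the universal cover of $SL(V)$. The group $GL(V)$, and hence $\M$, acts on it by conjugation. Since $\nu_c^2=0$, the path $1+r\nu_c$ $(0\leq r\leq1)$ defines an element $\sigma(t_c)\in\widetilde{SL}(V)$. This assignment is equivariant, so it respects the braid relations. It is trivial for separating $c$. For curves $c,d$ on a four-holed sphere we have $\nu_c\nu_d=0$. So the seven paths of a lantern lie in a subgroup of $SL(V)$ isomorphic to a vector space, and the lantern relation lifts. We obtain an equivariant homomorphism $\sigma:\tT\to\widetilde{SL}(V)$.

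\begin{prop}\label{spin}
The homomorphism $\sigma$ maps the kernel $Z$ of $\tT\to\T$ isomorphically onto $\pi_1(SL(V))$, which is $\Z$ for $g=3$ and $\Z_2$ for $g\geq4$.
\end{prop}

\begin{proof}
By coherence, $Z$ is central and $\T$ acts trivially on it. By Theorem~\ref{KO} it is generated by the 2-chain relators. These form the $\M$-orbit of one relator $z=(t_at_b)^6t_d^{-1}$, because the complement of a one-holed torus is connected and non-orientable. Choose $f\in\M$ which preserves $a$ and $b$ and reverses the orientation of the torus. Then $f_*z=(t_bt_a)^{-6}t_d=z^{-1}$.

If $g=3$, then $[a],[b]$ is a basis of $V$. So $f$ has determinant $-1$, $\M=\T\cup\T f$, and $z$ generates $Z$. If $g\geq4$, a Y-homeomorphism supported outside the torus fixes $z$. Then all of $\M$ fixes $z$, so $z$ generates $Z$ and $z^2=1$.

The twists $t_a,t_b$ act by the standard elementary matrices on the plane spanned by $[a],[b]$, and trivially on a complement. The element $\sigma(t_at_bt_a)$ is the quarter turn of this plane. So $\sigma(z)=\sigma(t_at_bt_a)^4$ is the full turn, which generates $\pi_1(SL(V))$.
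\end{proof}

In particular, the 2-chain relations cannot be omitted from Theorem~\ref{twist} when $g\geq3$. In $G$ they become redundant because a reflection reverses a half turn. This is the mechanism behind the Steinberg symbol $\{-1,-1\}$ (see \cite{Milnor}). For $g=3$ it gives a converse to Kobayashi's derivation of \eqref{square} from a chain relation in \cite[Section~3]{Kobayashi}.

\begin{proof}[Proof of Theorem~\ref{main} for $g\geq3$]
By Relation~(I), the generators of Lemma~\ref{gen3} form a coherent subset of $G$. They generate a coherent $\M$-invariant subgroup by Lemma~\ref{coh}. This subgroup contains all twists by Lemma~\ref{orbits}. It contains all the generators $Y_{\mu,\alpha}$, since these form one $\M$-orbit. So $G$ is coherent, and there is an equivariant homomorphism $j:\tT\to G$ with $j(t_c)=t_c$. For $h\in\tT$, coherence gives
\begin{equation}\label{comm}
j\bigl(h\,(y_*h)^{-1}\bigr)=j(h)\,y\,j(h)^{-1}y^{-1}=(h_*y)\,y^{-1}.
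\end{equation}
Since $y_*y=y$, the generators $Y_{\mu,\alpha}$ also form one $\T$-orbit. This orbit contains $y^{-1}$.

We choose $f\in\T$ as follows. If $g\geq4$, take a Y-homeomorphism $y'=Y_{\mu',\alpha'}$ whose core misses that of $y$, and let $f=y'y^{-1}$. Then $f_*y=y$. For an inner product on $V$ invariant under the commuting reflections $y$ and $y'$, the map $f$ is the half turn of the plane spanned by $[\mu_1]$ and $[\mu']$. If $g=3$, take $f$ with $f_*y=y^{-1}$, and declare the basis $[\mu_1],[\alpha_1]$ of $V$ orthonormal. The map $f$ negates $[\alpha_1]$, preserves $[\mu_1]$ up to sign and has determinant $1$. So it is again a half turn.

Let $r(\theta)\in\widetilde{SL}(V)$ be the path of rotations of the plane in question through angles from $0$ to $\theta$. The plane contains $[\mu_1]$, so $y$ carries $r(\theta)$ to $r(-\theta)$. By Proposition~\ref{spin}, $f$ has a lift $h\in\tT$ with $\sigma(h)=r(\pi)$. Put
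\[
z'=h\,(y_*h)^{-1}\quad(g\geq4),\qquad z'=h\,(y_*h)^{-1}t_\delta\quad(g=3),
\]
where $y^2=t_\delta$ is Relation~(III). By \eqref{comm} we have $j(z')=1$, and in particular $z'\in Z$. On the other hand $\sigma(z')=r(2\pi)$, so $z'$ generates $Z$. Therefore $j$ factors through $\T$, and $\varphi$ is injective on the image of $j$.

This image is normal in $G$ by coherence. In the quotient, all the generators $Y_{\mu,\alpha}$ become equal, including $y$ and $y^{-1}$. So the image of $j$ has index at most two. Since $\varphi(y)\notin\T$, the map $\varphi:G\to\M$ is an isomorphism.
\end{proof}

\subsection{Genus at most two}

\begin{proof}[Proof of Theorem~\ref{main} for $g\leq2$]
There are no 2-chain relations for $g\leq2$. For $g=1$ there are no Y-homeomorphisms, and the claim is Theorem~\ref{twist} together with Lemma~\ref{gen1}. Let $g=2$.

We first derive $T_2$ in $G$. By Remark~\ref{ori} it suffices to treat a twisted pair $(a,b)$, for which we use the notation of Section~\ref{sec-T2}. Let $\mu$ be the core of $M_1$, and collapse $M_1$ to a point $p$. Cutting the image of $F$ along $\overline a$ gives a disk with the two holes $d_1,d_2$ and with two copies of $p$ on its boundary. The loop with adjacent curves $b$ and $d_1$ starts at one copy of $p$ and encircles $d_1$. It is the product of one half of the boundary of the disk with an arc which joins the two copies of $p$ and separates the holes. This arc comes from a two-sided curve $\alpha'$ which misses $a$ and meets $\mu$ once. Inverting the loop if necessary, we get from (IV), for suitable orientations,
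\[
t_b=Y_{\mu,\alpha'}\,Y_{\mu,a}\,t_{d_1}.
\]
By (I), each of the three factors is related to $t_a$ by $\sim$. Hence $t_at_bt_a^{-1}=(t_a)_*t_b$. Moreover $t_{d_1}$ commutes with $t_a$, and $Y_{\mu,a}$ conjugates $t_a$ to $t_a^{-1}$. So
\[
t_bt_at_b^{-1}=Y_{\mu,\alpha'}\,t_a^{-1}\,Y_{\mu,\alpha'}^{-1}=(Y_{\mu,\alpha'})_*t_a^{-1}=(t_b)_*t_a .
\]
The other orientations follow by Lemma~\ref{coh}. By Theorem~\ref{twist}, we may now identify $\T$ with the subgroup of $G$ generated by the twists.

We return to the model of Lemma~\ref{gen2}. Relation~(IV) gives
\begin{equation}\label{coset}
Y_{\mu,\alpha}^{\pm1}\,\T=Y_{\mu,\alpha'}\,\T\qquad\text{whenever }\alpha\cap\alpha'=\emptyset .
\end{equation}
So all the $Y_{\mu,\ell}^{\pm1}$ lie in one coset $C$. Let $X$ consist of the $Y_{\mu,\ell}$, the $t_\ell$, the boundary twists, and the $t_{c_s}$ with $p_0\notin s$. If $s$ joins $p_0$ to $p_i$, then (IV), applied to two lines close to $p_i$ on either side, writes $t_{c_s}$ as a word in $X$. By Lemma~\ref{gen2}, $\langle X\rangle$ contains $\T$.

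The curve of each twist $t\in X$ meets the core of some $Y=Y_{\mu,\ell}$ at most once. By (I),
\[
tC=Y(Y^{-1}tY)\T=C,\qquad t_*C=tYt^{-1}\T=C .
\]
Left multiplication by $Y_{\mu,\ell}$ exchanges $\T$ and $C$, and $(Y_{\mu,\ell})_*C=C$. It follows that $\langle X\rangle=\T\cup C$, that $\varphi$ maps this subgroup isomorphically onto $\M$, and that $C$ is $\M$-invariant.

Up to the direction of the two-sided curve, the $\M$-orbit of a pair defining a Y-homeomorphism is determined by the type of that curve. By \eqref{coset}, we can let $\alpha$ cross any hole without moving $Y_{\mu,\alpha}$ out of $C$. Hence $C$ contains all Y-homeomorphisms, and $G=\langle X\rangle$.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}

For each family we assign values to the generators which satisfy the other families but do not define a homomorphism on $\M$.

\textbf{Family (I).} Send $t_c$ to $[c]\in H_1(\hN;\Z_2)$ and each Y-homeomorphism to $0$. This respects (0), (II) and even $T_0$. The conjugate twists $t_{\alpha_1}$ and $t_{\alpha_2}$ have different images.

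\textbf{Family (II).} Send $t_c$ to $1\in\Z_2$ if $c$ bounds a one-holed torus, and send all other generators to $0$. This respects (I), and it respects (0) because $g\geq4$. It violates the 2-chain relation.

\textbf{Family (III).} Let $g=3$. Take the central double cover of $GL(V)$ which restricts over $O(2)$ to the pin group in which reflections lift to elements of order four. Lift the twists by $\sigma$. Choose a lift $\tilde y$ of the reflection $y$, and assign $\tilde f\tilde y\tilde f^{-1}$ to $f_*y$, where $\tilde f$ is any lift of the action of $f$. This is well defined, because an $f$ with $f_*y=y$ acts on $V$ as $1$ or as $y$. An $f\in\T$ with $f_*y=y^{-1}$ acts as a half turn, so $y^{-1}$ receives $-\tilde y=\tilde y^{-1}$, as required. Relations (0), (I) and (II) hold, but $\tilde y^2=-1$ while $t_\delta$ is sent to $1$.

\textbf{Family (IV).} Let $g=2$ and $n\geq1$. A fixed orientation of one hole orients $N-\alpha$, and the two sides of $\alpha$ then induce the same direction on $\alpha$. Send $Y_{\mu,\alpha}$ to $1\in\Z$ if $\alpha$ has this direction and to $-1$ otherwise, and send all twists to $0$. This respects (0), (I) and (II), but violates \eqref{square}.

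\textbf{Family (0).} Let $g\geq4$. Capping sends generators to generators and relations to relations, so we may assume that $N$ is closed. We construct a central extension from the class $w_1^4$.

Let $\lambda$ be the orientation line bundle of $N$, and let $\mathcal X$ be the space of nowhere zero sections of $\lambda\otimes\R^4$. Since $\R^4-\{0\}$ is 2-connected, such a section on a subsurface extends to $N$, uniquely up to homotopy relative to the subsurface. Given a loop in $\mathcal X$, extend it generically to a section over $N\times D^2$ and count the zeros modulo $2$. This defines a $\operatorname{Diff}(N)$-invariant homomorphism $\pi_1(\mathcal X)\to\Z_2$, which we shall see is onto. Let $\widetilde{\mathcal X}$ be the corresponding double cover, and let $E$ be the group of components of the group of all lifts of diffeomorphisms to $\widetilde{\mathcal X}$. The identity component of $\operatorname{Diff}(N)$ is contractible \cite{EE}, so $E$ is a central extension of $\M$ by $\Z_2$.

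Let $\Sigma$ be a connected oriented subsurface. The sections which are constant on $\Sigma$ form a connected subspace of $\mathcal X$, and it is fixed pointwise by every diffeomorphism supported in $\Sigma$. Taking the lift which fixes the points above this subspace defines a homomorphism $\M(\Sigma)\to E$. These homomorphisms are compatible with inclusions and with conjugation. So we obtain lifts $\tilde t_c\in E$ which satisfy the braid and lantern relations.

Let $c$ bound a M\"obius band $M=(S^1\times[-1,1])/\pm1$, where $S^1\subset\mathbb C$. For $u\in\mathbb C$ with $|u|\leq1$, define a section on $M$ by the odd map
\[
\xi_u(\zeta,x)=\bigl((1-x^2)u\zeta,\ x,\ (1-x^2)(1-|u|^2)\operatorname{Re}\zeta\bigr)\in\mathbb C\times\R\times\R .
\]
It is constant on $\partial M$. Extend it without zeros, independently of $u$, so that it is constant on an adjacent annulus. Rotating $M$ gives an isotopy from the identity to a twist supported in that annulus, and this isotopy moves $\xi_1$ around the loop $(\xi_u)_{|u|=1}$. The family has exactly one zero, at $u=0$ and $(\zeta,x)=\pm(i,0)$, and it is transverse. Hence the loop is odd and $\tilde t_c\neq1$.

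It remains to lift the Y-homeomorphisms. Lifts of diffeomorphisms $f,f'$ supported in complementary subsurfaces commute. Indeed, join a section $\xi$ to $f\xi$ and to $f'\xi$ by paths which change it only on the respective subsurfaces; together these paths give a square filling the commutator loop. The stabilizer in $\M$ of the symbol $y$ is generated by $y$ and by maps supported outside a neighborhood of its core. So, for a fixed lift $\tilde y$, the assignment $f_*y\mapsto\tilde f\tilde y\tilde f^{-1}$ is well defined, and it satisfies all braid relations. The product of the values on $Y_{\mu,\alpha}$ and $Y_{\mu,\alpha^{-1}}$ is an element $\epsilon$ of the central $\Z_2$, independent of the pair. Adjoin to $E$ a central square root of $\epsilon$, and multiply the value on every Y-homeomorphism by it. Now $Y_{\mu,\alpha^{-1}}=Y_{\mu,\alpha}^{-1}$, (I) and (II) hold, while (0) fails. \qed

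\end{document}
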